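\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Non-elliptic faces from a normal form]{Non-elliptic faces of joint numerical ranges of order four from a normal form}
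\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pikul, Spitkovsky, Szyma\'nski, Weis and \.Zyczkowski sorted the joint numerical ranges of three hermitian $4\times4$ matrices into fifteen classes according to their non-elliptic faces. We give a short, self-contained proof of their theorem. If there are two such faces, then completing two squares brings the span of the matrices and the identity into a normal form with six parameters. The faces, their types and the asserted corner points can be read off from the parameters that vanish, and setting the parameters to $0$ or $1$ produces examples for ten of the classes. The other five examples are also verified in full. We add a short proof of the same authors' theorem that three concurrent edges meet in a corner point.
\end{abstract}

\maketitle

\section{Introduction}

Three hermitian $n\times n$ matrices $A_1,A_2,A_3$ have the \emph{joint numerical range}
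\[
W=W(A_1,A_2,A_3):=\{(\tr\rho A_1,\tr\rho A_2,\tr\rho A_3)\colon \rho\geq0,\ \tr\rho=1\}\subset\R^3 .
\]
This compact convex set collects the expectation values of three observables over all states of an $n$-level quantum system. For $n\geq3$ it is already filled by the states of rank one \cite{AP}. Its flat boundary portions were classified for $n=3$ by Szyma\'nski, Weis and \.Zyczkowski \cite{SWZ}. The case $n=4$, which concerns us here, was taken up by Pikul, Spitkovsky, Szyma\'nski, Weis and \.Zyczkowski \cite{PSSWZ}.

We use the usual notions of \emph{face} and \emph{exposed face} of a convex set \cite[Section~18]{Ro}. One-dimensional faces are called \emph{edges}. A \emph{corner point} of $W$ is a point at which the normal cone of $W$ has dimension three.

\begin{definition}[\cite{PSSWZ}]
Suppose $n=4$ and $\dim W=3$. A two-dimensional face of $W$ is \emph{non-elliptic} unless it is an elliptic disc. Its \emph{type} is the number of its edges.
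\end{definition}

Each such face is the numerical range of a $3\times3$ matrix, and these sets were classified by Kippenhahn \cite{Ki}; see also \cite{KRS}. After their shapes, the types $0,1,2,3$ are named \emph{oval}, \emph{loaf}, \emph{droplet} and \emph{triangle} in \cite{PSSWZ}. The main theorem of that paper \cite[Theorem~3.6]{PSSWZ} says that exactly fifteen combinations of types occur, and that six of them force a corner point.

The original proof studies how the faces intersect. It draws on the lattices of faces and normal cones and on Kippenhahn's classification, and it uses the classification in \cite{SWZ} to rule out exactly three triangles. For two of the classes the corner point comes from a theorem on three concurrent edges \cite[Theorem~5.10]{PSSWZ}, whose proof fills a section. Attainment is shown by a list of matrices, together with a procedure for checking them.

We replace these steps by one computation. The numbers of faces and edges in question can be found from the real span of $I,A_1,A_2,A_3$, regarded as a space of hermitian forms, so we are free to use bases that are not orthonormal. As soon as $W$ has two non-elliptic faces, this span consists, in a suitable basis, of the matrices
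\begin{equation}\label{eq:X}
\begin{bmatrix}
s & a_3u+b_3v & b_2v & a_2u\\
* & t & b_1v & a_1u\\
* & * & u & 0\\
* & * & 0 & v
\end{bmatrix},
\qquad s,t,u,v\in\R,
\end{equation}
where $a,b\in\C^3$ are fixed and the starred entries make the matrix hermitian. There are two, three or four non-elliptic faces according as neither, one or both of the vectors $a,b$ vanish. For $i\leq3$, the type of the $i$-th face is one more than the number of zeros among $a_i,b_i$. In particular, three triangles force $a=b=0$, and with it a fourth triangle.

Several ingredients come from earlier work, and we reprove them. The description of faces by subspaces in Lemma~\ref{lem:faces} is standard \cite{We}. Lemma~\ref{lem:ball} is a version of known results on bordered matrices \cite[Proposition~3.2]{AM}, \cite[Lemma~4.5]{SWZ}. Its use to show that two non-elliptic faces share a segment is due to \cite[Lemma~3.1]{PSSWZ}. Flat portions are detected by matrices of rank one in \cite{KRS} and \cite[Section~4]{PSSWZ}, and Lemma~\ref{lem:border} follows the pattern of the examples with a single face in \cite{PSSWZ}. Congruence is a familiar tool for the dual objects, the spectrahedra; see \cite{ORSV} and \cite[Section~6]{PSSWZ}. What we add is the normal form \eqref{eq:X} and the derivation of the theorem from it.

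Section~\ref{sec:forms} translates faces into hermitian forms. Section~\ref{sec:count} derives the normal form and the classification, Theorem~\ref{thm:main}. Section~\ref{sec:examples} completes the proof by realizing every class. Section~\ref{sec:edges}, which the classification does not need, proves the theorem on three concurrent edges.

\section{Hermitian forms and faces of the joint numerical range}\label{sec:forms}

Throughout, $n=4$ and $\dim W=3$. From convexity we need the fact that a proper face of a compact convex set has smaller dimension and lies in a proper exposed face \cite[Theorem~11.6 and Corollary~18.1.3]{Ro}. In particular, faces of codimension one are exposed.

We identify a hermitian matrix $X$ with the form $X(x)=x^*Xx$. A semidefinite form vanishes exactly on its kernel. A form of rank one is $\pm|\ell|^2$ for a linear form $\ell$, so it is semidefinite, and it is determined by its kernel up to a real factor. By a \emph{pencil} we mean a real vector space of hermitian forms that contains a positive definite form. The pencil of $W$ is
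\[
\cV:=\spn_\R\{I,A_1,A_2,A_3\}.
\]
Restricting its forms to a subspace $L\neq0$ of $\C^4$ gives a pencil $\cV|_L$. Put
\[
w(x):=\frac{(A_1(x),A_2(x),A_3(x))}{x^*x},
\qquad
W_L:=\conv\{w(x)\colon x\in L,\ x\neq0\}.
\]
By the spectral theorem, $W=W_{\C^4}$. To an affine function $f(p)=c_0+\sum_jc_jp_j$ on $\R^3$ we attach the form $X_f=c_0I+\sum_jc_jA_j$, so that
\begin{equation}\label{eq:f}
f(w(x))=X_f(x)/x^*x .
\end{equation}

\begin{lemma}\label{lem:faces}
Let $L\neq0$ be a subspace of $\C^4$.
\begin{enumerate}
\item[(a)] $\dim W_L=\dim\cV|_L-1$.
\item[(b)] The nonempty exposed faces of $W_L$ are the sets $W_K$, where $K\neq0$ is the kernel of a positive semidefinite form in $\cV|_L$. A nonzero $x\in L$ satisfies $w(x)\in W_K$ only if $x\in K$. Hence different kernels give different faces.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $f$ vanishes on $W_L$ if and only if $X_f|_L=0$. So the space of affine functions on $W_L$ is isomorphic to $\cV|_L$, which is (a). Likewise $f\geq0$ on $W_L$ if and only if $X_f|_L\geq0$. In that case the zero set of $f$ on $W_L$ is the convex hull of the points $w(x)$ at which $f$ vanishes, and $f(w(x))=0$ means $x\in\ker(X_f|_L)$.
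\end{proof}

Thus $\dim\cV=4$. For $p\in W$ let $\cV_p:=\{X_f\colon f(p)=0\}$, a space of dimension three. The normal cone of $W$ at $p$ is linearly isomorphic to
\[
N_p:=\{X\in\cV_p\colon X\geq0\}.
\]

\begin{remark}\label{rem:basis}
Lemma~\ref{lem:faces} and the cones $N_p$ are expressed through forms and subspaces, so we may write $\cV$ in any basis of $\C^4$. Conversely, every four-dimensional pencil $\cU$ on $\C^4$ is, in a suitable basis, the pencil of a three-dimensional joint numerical range. Indeed, take $S\in\cU$ positive definite and extend $I$ to a basis $I,A_1,A_2,A_3$ of $S^{-1/2}\cU S^{-1/2}$.
\end{remark}

\begin{lemma}\label{lem:ball}
If $K\subset L$ has codimension one and $W_K$ is a single point, then $W_L$ is an affine image of a Euclidean ball.
\end{lemma}

\begin{proof}
Subtracting multiples of $I$, assume that the forms $A_j$ vanish on $K$. Let $z\in L$ be a unit vector orthogonal to $K$. Up to a phase, the unit vectors of $L$ are $x=k+tz$ with $k\in K$, $t\geq0$ and $\|k\|^2+t^2=1$. Then
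\[
A_j(x)=2\re(z^*A_jy)+rA_j(z),\qquad\text{where } y=tk,\ r=t^2 .
\]
This is real-linear in $(y,r)$, and $(y,r)$ runs through the sphere $\|y\|^2=r(1-r)$ in $K\times\R$. Now take convex hulls.
\end{proof}

\begin{lemma}\label{lem:rankone}\leavevmode
\begin{enumerate}
\item[(a)] Every non-elliptic face is $W_L$, where $L$ is the kernel of a rank-one form in $\cV$. Moreover, $\dim\cV|_K\geq2$ for every two-dimensional subspace $K$ of this $L$.
\item[(b)] If $\dim L=3$ and $\dim W_L=2$, then the edges of $W_L$ are the sets $W_K$, where $K$ is the kernel of a rank-one form in $\cV|_L$ and $\dim\cV|_K=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The face is exposed, so it is $W_L$, where $L$ is the kernel of a nonzero form in $\cV$. By Lemma~\ref{lem:ball}, no subspace of codimension one in $L$ is mapped to a single point. This excludes $\dim L=2$, so $\dim L=3$. With Lemma~\ref{lem:faces}(a), it also gives the second claim.

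(b) The edges of $W_L$ are exposed in $W_L$, and $W_K$ is a point if $\dim K=1$. So the claim follows from Lemma~\ref{lem:faces}.
\end{proof}

\section{A normal form and the count of non-elliptic faces}\label{sec:count}

For $a,b\in\C^3$ let $\cX(a,b)$ be the space of matrices \eqref{eq:X}. For $\alpha,\beta\in\C$ let $\cY(\alpha,\beta)$ be the space of hermitian matrices
\[
\begin{bmatrix}
t&\beta v&\alpha u\\ *&u&0\\ *&0&v
\end{bmatrix},
\qquad t,u,v\in\R .
\]
Both are pencils, since their matrices are positive definite for $u=v=1$ and large $s,t$. We write $E_j$ for the $j$-th diagonal matrix unit, and we put
\[
\tau(\alpha,\beta):=1+(\text{number of zero entries of the pair }(\alpha,\beta)).
\]

\begin{lemma}[Normal form]\label{lem:normal}
Let $d\in\{3,4\}$, and let $\cU$ be a $d$-dimensional pencil on a space of dimension $d$. Suppose that $\cU$ contains $d-2$ linearly independent rank-one forms whose common kernel $K$ satisfies $\dim\cU|_K\geq2$. Then, in a suitable basis, $\cU$ is some $\cY(\alpha,\beta)$ if $d=3$, and some $\cX(a,b)$ if $d=4$.
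\end{lemma}

\begin{proof}
Up to sign, the given forms are $|\xi_i|^2$, where $\xi=(\xi_i)$ consists of one linear form or of two independent ones. So $\dim K=2$. The given forms vanish on $K$, so $\dim\cU|_K=2$. Two hermitian forms, one of them definite, can be diagonalized simultaneously. Hence we can extend $\xi$ to coordinates $(\xi,y,z)$ in which $\cU|_K$ is spanned by $|y|^2$ and $|z|^2$. Choose $Q,R\in\cU$ with these restrictions. Then
\begin{align*}
Q&=|y|^2+2\re(\bar y\,\lambda(\xi))+2\re(\bar z\,\mu(\xi))+q(\xi),\\
R&=|z|^2+2\re(\bar z\,\lambda'(\xi))+2\re(\bar y\,\mu'(\xi))+q'(\xi),
\end{align*}
with linear forms $\lambda,\lambda',\mu,\mu'$ and hermitian forms $q,q'$. Take $y+\lambda(\xi)$ and $z+\lambda'(\xi)$ as new coordinates in place of $y$ and $z$. This removes the terms with $\lambda$ and $\lambda'$ and otherwise changes only $q$ and $q'$. Subtracting multiples of the $|\xi_i|^2$ from $Q$ and $R$, we make the diagonal entries of $q$ and $q'$ zero. The forms $|\xi_i|^2,Q,R$ are a basis of $\cU$. Their combination with coefficients $t,u,v$, respectively $s,t,u,v$, has the required matrix.
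\end{proof}

\begin{lemma}\label{lem:units}
Up to real factors, the rank-one matrices in $\cY(\alpha,\beta)$ are $E_1$, together with $E_2$ if $\alpha=0$ and $E_3$ if $\beta=0$. Those in $\cX(a,b)$ are $E_1$ and $E_2$, together with $E_3$ if $a=0$ and $E_4$ if $b=0$.
\end{lemma}

\begin{proof}
A hermitian matrix $X$ of rank one satisfies $X_{ii}X_{jj}=|X_{ij}|^2$. In either pencil this gives $uv=0$. If $u\neq0$, then $v=0$, so the row of the diagonal entry $u$ is otherwise zero. By the same identity all other diagonal entries vanish, and then so do all off-diagonal entries. The case $v\neq0$ is alike. If $u=v=0$, the matrix is diagonal. So in every case it is a multiple of some $E_j$, and the definitions show which $E_j$ belong to the pencil.
\end{proof}

\begin{lemma}\label{lem:type}
Let $L$ be the kernel of a rank-one form in $\cV$. If $\cV|_L=\cY(\alpha,\beta)$ in some basis of $L$, then $W_L$ is a non-elliptic face of type $\tau(\alpha,\beta)$.
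\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faces}, $W_L$ is a two-dimensional face. By Lemma~\ref{lem:units}, the rank-one forms in $\cV|_L$ have $\tau(\alpha,\beta)$ different kernels, each of the form $K=\ker E_j$ with $E_j\in\cV|_L$. The other two diagonal entries are independent parameters, so $\dim\cV|_K=2$. By Lemma~\ref{lem:rankone}(b), $W_L$ has exactly $\tau(\alpha,\beta)$ edges. Having an edge, it is not an elliptic disc.
\end{proof}

\begin{proposition}\label{pro:read}
Let $\cV=\cX(a,b)$ in some basis, and put $\tau_i:=\tau(a_i,b_i)$. Then the complete list of types of the non-elliptic faces of $W$ is
\[
\begin{array}{ll}
\tau_1,\tau_2 & \text{if $a\neq0$ and $b\neq0$,}\\
\tau_1,\tau_2,\tau_3 & \text{if exactly one of $a,b$ is zero,}\\
3,3,3,3 & \text{if $a=b=0$.}
\end{array}
\]
If $a_1=a_2=0$ or $b_1=b_2=0$, then $W$ has a corner point.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rankone}(a) and~\ref{lem:units}, the only candidates are the faces $W_{\ker E_j}$ with $E_j\in\cV$. The pencil of such a face is obtained by deleting row and column $j$ from \eqref{eq:X}. For $j=1,2$ this leaves $\cY(a_j,b_j)$. For $j=3$, where $a=0$, it leaves $\cY(0,b_3)$. For $j=4$, where $b=0$, it leaves $\cY(0,a_3)$. Lemma~\ref{lem:type} now gives the list.

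Exchanging the last two basis vectors exchanges $a$ and $b$, so for the last claim assume $a_1=a_2=0$. Let $p$ be the image under $w$ of the fourth basis vector. By \eqref{eq:f}, $\cV_p$ is given by $v=0$, so it consists of the matrices
\[
\begin{bmatrix}s&a_3u\\ \bar a_3u&t\end{bmatrix}\oplus\diag(u,0).
\]
These are positive semidefinite on the nonempty open set where $u>0$ and $s,t>|a_3|u$. Hence $\dim N_p=3$.
\end{proof}

We can now prove the classification, keeping the numbering of the classes from \cite{PSSWZ}.

\begin{theorem}[{\cite[Theorem~3.6]{PSSWZ}}]\label{thm:main}
Let $W$ be a three-dimensional joint numerical range of three hermitian $4\times4$ matrices. The types of its non-elliptic faces, listed with multiplicity, form one of the following fifteen lists.
\[
\begin{array}{c|cccccccc}
\text{class}&0&1&2&3&4&5&6&7\\\hline
\text{types}&\text{none}&(0)&(1)&(1,1)&(1,2)&(1,3)&(2)&(2,2)
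\end{array}
\]
\[
\begin{array}{c|ccccccc}
\text{class}&8&9&10&11&12&13&14\\\hline
\text{types}&(2,2,2)&(2,3)&(2,3,3)&(2,2,3)&(3)&(3,3)&(3,3,3,3)
\end{array}
\]
Every class occurs. In the classes $8$, $9$, $10$, $11$, $13$ and $14$, the set $W$ has a corner point.
\end{theorem}

\begin{proof}
If a non-elliptic face $W_L$ has an edge, then Lemma~\ref{lem:normal} applies to $\cV|_L$ by Lemma~\ref{lem:rankone}(b). So its type is at most three by Lemma~\ref{lem:type}. Therefore a range with at most one non-elliptic face is in class $0$, $1$, $2$, $6$ or $12$.

Suppose there are at least two non-elliptic faces. By Lemma~\ref{lem:rankone}(a), two of them give independent rank-one forms in $\cV$ whose common kernel $K$ satisfies $\dim\cV|_K\geq2$. So $\cV=\cX(a,b)$ in some basis, and Proposition~\ref{pro:read} leaves three cases.
\begin{itemize}
\item If $a\neq0$ and $b\neq0$, there are two faces, with types in $\{1,2,3\}$. These are the classes $3$, $4$, $5$, $7$, $9$ and $13$.
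\item If exactly one of $a,b$ is zero, there are three faces. Their types lie in $\{2,3\}$ because one vector is zero, and they are not all $3$ because the other is not. These are the classes $8$, $10$ and $11$.
\item If $a=b=0$, we are in class $14$.
\end{itemize}
In the classes $9$ and $13$ we have $\tau_1+\tau_2\geq5$, so at least three of $a_1,a_2,b_1,b_2$ are zero. In the classes $8$, $10$, $11$ and $14$ we have $a=0$ or $b=0$. Either way, $a_1=a_2=0$ or $b_1=b_2=0$, and Proposition~\ref{pro:read} provides a corner point. Examples~\ref{ex:none}, \ref{ex:many}, \ref{ex:one} and~\ref{ex:oval} below show that every class occurs.
\end{proof}

\section{Examples for all classes}\label{sec:examples}

By Remark~\ref{rem:basis}, it is enough to name a four-dimensional pencil for each class.

\begin{example}[Class 0]\label{ex:none}
Let $A_j=\sigma_j\oplus\sigma_j$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Then $W$ is the unit ball, which has no two-dimensional face.
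\end{example}

\begin{example}[Two or more faces]\label{ex:many}
By Proposition~\ref{pro:read}, the following pencils $\cX(a,b)$ realize ten classes. A vector is written as the string of its three entries.
\[
\begin{array}{c|cccccc|ccc|c}
\text{class}&3&4&5&7&9&13&8&11&10&14\\\hline
a&111&101&101&001&001&001&000&000&000&000\\
b&111&111&101&111&101&001&111&110&100&000
\end{array}
\]
\end{example}

The remaining four classes have a single non-elliptic face, and one construction serves for all of them.

\begin{lemma}\label{lem:border}
Let $S,B_1,B_2$ be a basis of a pencil $\cU$ of $3\times3$ matrices whose $(2,3)$ entries are all zero, with $S$ positive definite. Let $h=(1,1,1)^\top$. Then
\[
\begin{bmatrix}S&0\\0&1\end{bmatrix},\qquad
\begin{bmatrix}B_1&h\\h^*&0\end{bmatrix},\qquad
\begin{bmatrix}B_2&\ii h\\-\ii h^*&0\end{bmatrix},\qquad
E_4
\]
span a four-dimensional pencil. Its only rank-one matrices are multiples of $E_4$, and its restriction to $\ker E_4$ is $\cU$.
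\end{lemma}

\begin{proof}
Only the claim about rank one needs proof. If the combination $X$ with coefficients $c_0,c_1,c_2,c_3$ has rank one, then $c_1^2+c_2^2=X_{24}X_{43}=X_{23}X_{44}=0$. So $X=c_0S\oplus(c_0+c_3)$, which forces $c_0=0$.
\end{proof}

By Lemma~\ref{lem:rankone}(a), the resulting range has no non-elliptic face except possibly $W_{\ker E_4}$.

\begin{example}[Classes 2, 6 and 12]\label{ex:one}
Take $\cU=\cY(1,1)$, $\cY(0,1)$ and $\cY(0,0)$. By Lemma~\ref{lem:type}, the face is non-elliptic of type $1$, $2$ and $3$, respectively.
\end{example}

\begin{example}[Class 1]\label{ex:oval}
Take $S=I$ and
\[
B_1=\diag(1,0,-1),\qquad
B_2=\begin{bmatrix}0&1&1\\1&0&0\\1&0&0\end{bmatrix},
\]
and let $A_1,A_2,A_3$ be the last three matrices in Lemma~\ref{lem:border}. The two-dimensional face $F=W_{\ker E_4}$ is the joint numerical range of $B_1,B_2$, placed in the plane $p_3=0$.

If $Y=c_0I+c_1B_1+c_2B_2$ had rank one, then $c_2^2=Y_{21}Y_{13}=Y_{23}Y_{11}=0$. But $\diag(c_0+c_1,c_0,c_0-c_1)$ never has rank one. So $F$ has no edge, by Lemma~\ref{lem:rankone}(b).

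Suppose $F$ were an elliptic disc. Its projections to the first two axes are $[-1,1]$ and $[-\sqrt2,\sqrt2]$, so its centre would be the origin. The largest and smallest eigenvalues of $B_1+B_2$, which are the extreme values of $p_1+p_2$ on $F$, would then add up to zero. As $\tr(B_1+B_2)=0$, the third eigenvalue would vanish, whereas $\det(B_1+B_2)=1$. Hence $F$ is non-elliptic of type $0$.
\end{example}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concurrent edges and corner points}\label{sec:edges}

The second geometric result of \cite{PSSWZ} needs only Lemma~\ref{lem:faces}. As there, the corner point is obtained by splitting off joint eigenvectors; the link between the two notions goes back to Binding and Li \cite{BL}. Our argument does not need to distinguish exposed edges from nonexposed ones.

\begin{theorem}[{\cite[Theorem~5.10]{PSSWZ}}]
If three distinct edges $G_1,G_2,G_3$ of $W$ share a point $p$, then their intersection is $\{p\}$, and $p$ is a corner point of $W$.
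\end{theorem}

\begin{proof}
Distinct edges meet in a proper face of each. So the intersection is $\{p\}$, and $p$ is an endpoint of each $G_i$ and an extreme point of $W$. Every nonempty face is reached from $W$ by passing repeatedly to an exposed face. By Lemma~\ref{lem:faces}(b), therefore, $\{p\}=W_{L_0}$ and $G_i=W_{L_i}$, where each subspace contains all vectors that $w$ maps into the corresponding face. In particular, $L_1,L_2,L_3$ are distinct, have dimension at least two, and contain $L_0$.

Suppose that $\dim N_p\leq2$. The closed convex cone $N_p\neq\{0\}$ contains no line, so it is generated by two nonzero forms $X,X'$, possibly equal. Each $G_i$ lies in a proper exposed face. So some nonzero element of $N_p$ vanishes on $L_i$, and hence so does $X$ or $X'$. After renaming, $L_1+L_2\subset\ker X$. Equality holds because $\dim(L_1+L_2)\geq3$. The planar convex set $W_{\ker X}$ has at most two edges through $p$, so $L_3\not\subset\ker X$. Thus
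\[
L_1+L_2+L_3=\C^4 .
\]

Let $Y=X_f\in\cV_p$ and $x\in L_0$. Since $f$ vanishes at an endpoint of $G_i$, it does not change sign on $G_i$, so $Y|_{L_i}$ is semidefinite. As $Y(x)=0$, we get $y^*Yx=0$ for all $y\in L_i$, $i=1,2,3$. Hence $Yx=0$. So $L_0$ lies in the kernel of every form in $\cV_p$.

Put $M=L_0^\perp$. No vector of $M$ is mapped to the extreme point $p$, so the compact convex set $W_M$ does not contain $p$. By strict separation, the affine functions that vanish at $p$ and are positive on $W_M$ correspond to a nonempty open subset of $\cV_p$. These forms are positive definite on $M$ and have $L_0$ in their kernel, so they belong to $N_p$. Hence $\dim N_p=3$, a contradiction.
\end{proof}

\end{document}
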